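\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,stmaryrd,enumitem}
\usepackage[round]{natbib}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\def\P{{\mathrm P}}
\def\E{{\mathrm E}}
\def\d{{\mathrm d}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\dK}{d_{\rm K}}
\newcommand{\ind}{\mathbf 1}
\newcommand{\ii}{\mathrm i}
\newcommand{\cN}{\mathcal N}
\newcommand{\cJ}{\mathcal J}
\newcommand{\zahl}[1]{\llbracket #1\rrbracket}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\setlist[enumerate]{itemsep=-.3ex,label=(\roman*)}

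\begin{document}
\title{On certifying asymptotic normality and bootstrap consistency\\ from a single sample}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\citet{AI08} found that the naive bootstrap fails for nearest neighbor matching, and \citet{LH24} traced the failure to the number of matches being fixed. Such results are proved one estimator at a time. This paper shows that the data can settle the question. Take any symmetric statistic of independent and identically distributed observations on which every single observation has negligible influence, and hold out an arbitrarily small fraction of the sample. We prove a zero--one law: if certain subsampling histograms look normal with non-vanishing probability, then they do so with probability tending to one, and the statistic itself is asymptotically normal. This gives a black-box check that certifies a central limit theorem, asymptotic linearity, and bootstrap consistency from one sample. No limit law, rate, moment, or smoothness condition is assumed. The check is valid for nearest neighbor matching under any covariate distribution, and for optimal matching without replacement in any dimension.
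\end{abstract}

\section{Introduction}

Nearest neighbor (NN) matching estimators of the average treatment effect \citep{AI06,AI11} are the standard warning against trusting the bootstrap of \citet{Efron79} without a proof. When the number of matches $M$ is fixed, they are asymptotically normal and yet the naive bootstrap is inconsistent \citep{AI08}. When $M$ diverges, they become asymptotically linear, and so do their bootstrap versions \citep{LDH23,LH24}. Other resampling schemes for matching have needed theories of their own \citep{OR17,Shi24}.

The same pattern recurs elsewhere. Separate analyses have been required for Chatterjee's rank correlation \citep{LH24b}, high-dimensional regression \citep{EP18,Clarte24}, debiased machine learning \citep{LH26}, and Betti curves \citep{Su26}. General methods do not remove this burden. Subsampling \citep{PR94} presupposes a limit law, and the theory of the jackknife histogram \citep{Wu90} is built on linear approximation. An analyst with a new estimator would like to ask the data instead: is its sampling distribution normal, and does the bootstrap get it right?

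Bootstrap diagnostics address this question in part. Those of \citet{Beran97} and \citet{Canty06} study how the bootstrap distribution responds to perturbations, and \citet{CFG25} test whether it is normal. Where guarantees are available, they rely on knowing how the estimator behaves when the bootstrap fails. \citet{Kleiner13} use many disjoint subsamples, which describe the estimator at a much smaller sample size. There are also reasons to doubt that a general answer exists. One sample gives one draw of the estimator, and large subsamples are all close to that sample. For a related property, \citet{KB23} showed that assumption-free black-box tests have little power unless many independent samples are available.

This paper shows that a general answer exists once single observations have negligible influence. We compute the estimator on $(1-\varepsilon)n$ observations, for any $\varepsilon>0$ however small, and inspect histograms of its differences across overlapping subsamples. The probability that these histograms look normal while the reported normal law is wrong tends to zero, uniformly over estimators and distributions (Theorem~\ref{thm:cert}). We identify exactly which estimators pass the check (Theorem~\ref{thm:01}). It follows that asymptotic linearity and bootstrap consistency, the two properties studied by \citet{LH24}, can be verified from the data (Corollary~\ref{cor:boot}). To our knowledge, no earlier procedure has such a guarantee. The main tool is an inequality saying that what is rare among the subsamples of one data set is also rare in repeated sampling (Theorem~\ref{thm:transfer}).

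\section{Setup and methods}

Let $O_1,O_2,\ldots$ be independent draws from a law $P$ on an arbitrary measurable space. The first $n$ are observed. Write $\zahl{n}:=\{1,\ldots,n\}$, fix $\varepsilon\in(0,1/2]$, and put $m:=\lfloor(1-\varepsilon)n\rfloor$. An \emph{estimator} is a real, measurable, symmetric function $T$ of $m$ observations. For a set $S$ of $m$ indices, $T(S)$ is its value on $(O_i)_{i\in S}$. The reported estimate is $T(\zahl m)$.

\subsection{Matching methods}

In our leading example $O_i=(X_i,D_i,Y_i,\xi_i)$ consists of covariates $X_i\in\mathbb R^d$, a treatment $D_i\in\{0,1\}$, an outcome $Y_i$, and an independent uniform variable $\xi_i$ that breaks ties. Let
\[
e(x):=\P(D=1\mid X=x),\quad \mu_\omega(x):=\E[Y\mid X=x,D=\omega],\quad \tau:=\E[\mu_1(X)-\mu_0(X)].
\]
Under unconfoundedness, $\tau$ is the average treatment effect.

Within a set $S$, unit $i$ ranks the units $j$ of the other treatment group lexicographically by $(\|X_j-X_i\|,|\xi_j-\xi_i|)$. Let $\cJ_M(i)$ hold the first $M$ of them, and let $K_M(i)$ count the $j$ with $i\in\cJ_M(j)$. If a group has fewer than $M$ units, set $K_M\equiv0$. The NN matching estimator is
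\[
\hat\tau_M(S):=\frac1{|S|}\sum_{i\in S}(2D_i-1)w_i(S)Y_i,\qquad w_i(S):=\Big(1+\frac{K_M(i)}M\Big)\ind(i\in S).
\]
Its conditional bias, which the correction of \citet{AI11} estimates, is
\[
B_M(S):=\frac1{|S|}\sum_{i\in S}\frac{2D_i-1}M\sum_{j\in\cJ_M(i)}\big\{\mu_{1-D_i}(X_i)-\mu_{1-D_i}(X_j)\big\}.
\]

Optimal matching without replacement \citep{Rosenbaum89} gives each treated unit its own control so as to minimize the sum of a cost function of the paired covariates. Let $\hat\tau_{\rm opt}(S)$ be the mean outcome difference within pairs. Set it to zero if there are no treated units or too few controls.

\subsection{The subsampling check}

Choose an integer $J\ge1$ and put
\[
\rho_j:=1-\frac{\varepsilon(J+j)}{4J}\in I:=\Big[1-\frac\varepsilon2,\,1-\frac\varepsilon4\Big],\qquad N_j:=\lceil m/\rho_j\rceil,\qquad j\in\zahl J .
\]
For each $j$, repeat the following $J$ times independently. Draw a uniform \emph{pool} $U\subset\zahl n$ of size $N_j$. Draw two independent uniform $m$-subsets $S,S'$ of $U$, and record
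\[
Z=T(S)-T(S').
\]
The two subsamples share about a fraction $\rho_j$ of their observations.

Let $\hat\lambda_j$ be the empirical law of these $J$ differences, and let $\dK$ be the Kolmogorov distance. The \emph{discrepancy} is
\[
\hat\Delta:=\frac1J\sum_{j=1}^J\ \inf_{\omega>0}\dK\big(\hat\lambda_j,\cN(0,\omega^2)\big).
\]
We say that the check \emph{passes} at threshold $\kappa$ if $\hat\Delta\le\kappa$.

The same draws give a standard error. Let $\hat g_j$ be the sample median of $Z^2/2$ at index $j$, divided by the median of the $\chi^2_1$ law. Solve the linear program
\begin{equation}\label{eq:fit}
\hat v\in\mathop{\rm argmin}_{v\in[0,\infty)^m}\sum_{j=1}^J|\hat g_j-g_v(\rho_j)|,\qquad g_v(\rho):=\sum_{k=1}^m v_k(1-\rho^k),
\end{equation}
and set $\hat\sigma^2:=g_{\hat v}(0)=\sum_k\hat v_k$. This extrapolates to subsamples with no common observation. Keeping only $k=1$ would give the usual finite population correction. The higher terms are those responsible for the jackknife bias of \citet{ES81}. They also underlie the iterated jackknife of \citet{Houdre97} and the U-statistic variance estimators of \citet{WL14} and \citet{XZS22}.

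\section{Certification theory}

This section shows that passing the check guarantees the accuracy of $\cN(0,\hat\sigma^2)$, and it identifies the estimators that pass.

\subsection{Setup}

The law $P$, its sample space, the estimator $T$, and $J$ may all change with $n$, while $\varepsilon$ is fixed. The symbols $\P$ and $\E$ refer to the data and the subsampling jointly. Let $\theta$ and $\varsigma$ be the median and the interquartile range of $T(\zahl m)$, and let $F$ be the law of $T(\zahl m)-\theta$.

For a symmetric function $h$ of $N$ observations and a set $W$ of $N+1$ indices, define the range of the jackknife values,
\[
R_h(W):=\max_{i\in W}h(W\setminus\{i\})-\min_{i\in W}h(W\setminus\{i\}).
\]
The \emph{influence} of $T$ is
\[
\iota:=\E\min\big\{R_T(\zahl{m+1})/\varsigma,\,1\big\},
\]
with $\iota:=1$ if $\varsigma=0$.

\subsection{Theory}

We make one assumption on the estimator.

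\begin{assumption}\label{asp:inf}
$\iota\to0$ as $n\to\infty$.
\end{assumption}

For an estimator whose spread has order $n^{-1/2}$, this asks that its jackknife values differ by $o_\P(n^{-1/2})$. Typically they differ by roughly $n^{-1}$. The assumption does not imply normality. For example, it holds for every non-constant Lipschitz function of a standardized sample mean from a fixed law with finite, positive variance.

\begin{theorem}[Certification]\label{thm:cert}
For all $\varepsilon\in(0,1/2]$ and $\delta>0$ there is $\kappa=\kappa(\varepsilon,\delta)>0$ with the following property. For all $n,J\ge1/\kappa$ and every pair $(P,T)$ with $\iota\le\kappa$,
\[
\P\Big(\hat\Delta\le\kappa\ \text{ and }\ \dK\big(F,\cN(0,\hat\sigma^2)\big)>\delta\Big)\le\delta .
\]
\end{theorem}

The constant $\kappa$ comes from a compactness argument and is not explicit. It need not be known, because every threshold $\kappa_n\to0$ is eventually smaller. One concrete choice is $J=n$ and $\kappa_n=1/\log n$. As $\kappa$ is universal, there is also one sequence $\varepsilon_n\to0$ with $\kappa(\varepsilon_n,\varepsilon_n)\ge1/\log n$ for large $n$. With it, the guarantee holds for all estimators with $\iota\le1/\log n$, and only $o(n)$ observations are held out.

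We next describe when the check passes.

\begin{definition}
For $\rho\in(0,1)$ and $s=\lceil(1-\rho)m\rceil$, let
\[
Z_\rho:=T(\{1,\ldots,m\})-T(\{s+1,\ldots,s+m\}).
\]
The estimator has \emph{normal increments} if, for every $\rho$ in some nonempty open subinterval of $(0,1)$, there are constants $a_n(\rho)>0$ with $Z_\rho/a_n(\rho)\Rightarrow\cN(0,1)$.
\end{definition}

\begin{theorem}[Zero--one law]\label{thm:01}
Suppose that Assumption~\ref{asp:inf} holds and $J\to\infty$. The following are equivalent:
\begin{enumerate}
\item $\liminf_n\P(\hat\Delta\le\kappa_n)>0$ for some sequence $\kappa_n\to0$;
\item $\hat\Delta=o_\P(1)$;
\item $T$ has normal increments.
\end{enumerate}
When they hold, there are constants $\sigma_n>0$ such that
\[
\{T(\zahl m)-\theta\}/\sigma_n\Rightarrow\cN(0,1)\qquad\text{and}\qquad\hat\sigma/\sigma_n=1+o_\P(1).
\]
\end{theorem}

Now let $\hat F$ be any estimate of $F$, such as the naive bootstrap law computed from $O_1,\ldots,O_m$. Define
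\[
\hat\Delta^{\rm boot}:=\hat\Delta+\dK\big(\hat F,\cN(0,\hat\sigma^2)\big),\qquad
\hat\Delta^{\rm lin}:=\hat\Delta+\frac1J\sum_{j=1}^J\min\Big\{\Big|\frac{\hat g_j}{\hat\sigma^2}-(1-\rho_j)\Big|,1\Big\},
\]
where the minimum is read as $1$ if $\hat\sigma=0$. Call $T$ \emph{asymptotically linear and normal} if $\{T(\zahl m)-\theta\}/\varsigma$ has a normal limit and $T(\zahl m)=\sum_{i\le m}\psi_n(O_i)+o_\P(\varsigma)$ for some functions $\psi_n$.

\begin{corollary}[Intervals, bootstrap consistency, and linearity]\label{cor:boot}
Suppose that Assumption~\ref{asp:inf} holds, $J\to\infty$, and $\kappa_n\to0$.
\begin{enumerate}
\item With $z_{\alpha/2}$ the upper $\alpha/2$ quantile of $\cN(0,1)$,
\[
\limsup_n\P\big(\hat\Delta\le\kappa_n\text{ and }|T(\zahl m)-\theta|>z_{\alpha/2}\hat\sigma\big)\le\alpha .
\]
\item For every $\delta>0$, $\P(\hat\Delta^{\rm boot}\le\kappa_n\text{ and }\dK(\hat F,F)>\delta)\to0$. If $T$ has normal increments, then $\hat\Delta^{\rm boot}=\dK(\hat F,F)+o_\P(1)$.
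\item If $\liminf_n\P(\hat\Delta^{\rm lin}\le\kappa_n)>0$, then $T$ is asymptotically linear and normal. Conversely, if $T$ is asymptotically linear and normal, then $\hat\Delta^{\rm lin}=o_\P(1)$.
\end{enumerate}
\end{corollary}

So whenever the check passes, the actual error of the bootstrap can be read off the data. These statements concern the law of the estimator about its own median. They do not address bias, since adding a constant to $T$ changes none of the differences.

The next result allows the use of an explicit threshold. The bounded Lipschitz distance between two laws is the largest difference between their integrals of a 1-Lipschitz function bounded by one.

\begin{proposition}[Rate of the discrepancy]\label{prop:rate}
Let $T$ have variance $\sigma^2\in(0,\infty)$. Suppose that, for all $m$-subsets $S_1,\ldots,S_4$ of $\zahl n$, the vector $(\{T(S_a)-\E T(S_a)\}/\sigma)_{a\le4}$ is within bounded Lipschitz distance $\delta$ of the centered normal vector with the same covariance. Then
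\[
\E\hat\Delta\le C_\varepsilon\big(\delta^{1/4}+n^{-1/16}+J^{-1/2}\big),
\]
where $C_\varepsilon$ depends only on $\varepsilon$.
\end{proposition}

We return to matching. The constants $\eta\in(0,1/4)$ and $L\ge1$ below do not depend on $n$.

\begin{assumption}\label{asp:match}
Almost surely, $\eta\le e(X)\le1-\eta$, $\Var(Y\mid X,D)\ge1/L$, and $\E[|Y|^3\mid X,D]\le L$.
\end{assumption}

\begin{theorem}[Matching estimators]\label{thm:match}
Suppose that Assumption~\ref{asp:match} holds.
\begin{enumerate}
\item Let $T=\hat\tau_M$, with $d$ fixed and $1\le M\le n^{1-\eta}$. Then $\iota=O(n^{-1/12})$.
\item Let $T=\hat\tau_{\rm opt}$, with any dimension $d=d_n$ and any cost function for which the optimal matching is almost surely unique. If $\P(D=1)\le1/2-\eta$, then $\iota=O(n^{-1/6})$.
\item In case (i), suppose also that $\|X\|\le L$ and that $\mu_0,\mu_1$ are $L$-Lipschitz. With $J=n$,
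\[
\P(\hat\Delta\le1/\log n)\to1\qquad\text{and}\qquad\{\hat\tau_M(\zahl m)-B_M(\zahl m)-\tau\}/\hat\sigma\Rightarrow\cN(0,1).
\]
\end{enumerate}
\end{theorem}

By parts (i) and (ii), the check is valid for matching with no condition on the covariate law and no smoothness. We know of no central limit theorem in that generality. For matching without replacement, results such as those of \citet{AI12} and \citet{Jin26} treat regimes in which the matches are close. Part (iii) shows that the check passes under mild smoothness, whether $M$ is fixed or diverges. In that case $\hat\sigma$ is also a valid standard error for any bias-corrected estimator whose correction is within $o_\P(n^{-1/2})$ of $B_M$.

Three examples explain the form of these results.

\begin{example}[An influence condition is needed]
This is the argument of \citet{BS56}. Let $T$ be the sample mean, $P_0=\cN(0,1)$, and $P_1=(1-1/n)P_0+\delta_n/n$, where $\delta_n$ is the point mass at $n$. Under $P_1$ the limit of $T$ is a scaled Poisson law. Since $P_1^{\otimes n}\ge(1-1/n)^nP_0^{\otimes n}$, any method that certifies normality under $P_0$ with probability tending to one does so wrongly under $P_1$ with probability at least $e^{-1}-o(1)$.
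\end{example}

\begin{example}[Some normal limits cannot be certified]
Let $O_i\sim\cN(u/\sqrt m,I_2)$, $G=m^{-1/2}\sum_{i\le m}O_i$, and $T=G_1G_2/\|G\|$, which is Sobel's statistic for mediation. It is Lipschitz in $G$, so Assumption~\ref{asp:inf} holds. Polar coordinates show that $T\sim\cN(0,1/4)$ at $u=0$. At $u=(u_1,0)$ with $u_1$ large and fixed, its law is close to $\cN(0,1)$. The two data laws are contiguous. Hence no method whose probability of a wrong certificate tends to zero can pass at $u=0$ with probability tending to one. In particular, normal increments cannot be replaced by asymptotic normality in Theorem~\ref{thm:01}.
\end{example}

\begin{example}[Many observations must be held out]
Let the $O_i$ be fair signs and $T(S)=|\sum_{i\in S}O_i|$, whose limit is half-normal. Take $B$ subsamples, chosen independently of the data, each omitting at most $r$ observations. If $r\log(2B)=o(n)$, Hoeffding's inequality shows that all $B$ sums have the same sign with probability tending to one. The computed values are then exactly those of a linear, asymptotically normal statistic.
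\end{example}

\section{From the subsampling space to the sampling space}\label{sec:transfer}

Let $h$ be a symmetric function of $N<n$ observations with values in $[0,1]$. Write
\[
\bar h:=\E h(\zahl N),\qquad \iota_h:=\E R_h(\zahl{N+1}),\qquad H:=\binom nN^{-1}\sum_{U\subset\zahl n,\,|U|=N}h(U).
\]
When $N$ is comparable to $n$, the average $H$ need not be close to $\bar h$. Markov's inequality says that $H$ is small if $\bar h$ is. We need the converse.

\begin{theorem}[Transfer inequality]\label{thm:transfer}
Let $1\le N\le(1-\gamma)n$ with $\gamma\in(0,1)$, and let $\bar h>0$. For every $\delta\in(0,1)$,
\[
\P(H\le\delta)\le\frac{4+4e^{1/\gamma}/\gamma}{\bar h\sqrt{\log(e/\delta)}}+\frac{2\iota_h}{\delta}.
\]
\end{theorem}

This is an analogue of reverse hypercontractivity \citep{MOS13}. That theory averages over replacing observations by fresh draws from $P$. Here observations can only be deleted, and the inequality is false without its last term: take $h$ to indicate that some observation falls in a set of probability $1/n$. The proof follows a martingale whose variance is controlled by a level-one inequality \citep{Talagrand96,IMR14}. A martingale method of this kind was used in Gaussian space by \citet{Eldan15}.

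\begin{corollary}\label{cor:transfer}
Let $h=h_n$ satisfy $n/3\le N\le(1-\gamma)n$ for a fixed $\gamma>0$, and suppose $\iota_h\to0$. Let $A_n$ be events with $\liminf_n\P(A_n)>0$.
\begin{enumerate}
\item If $H\ind_{A_n}=o_\P(1)$, then $\bar h\to0$.
\item Let $\hat V$ be the variance of $h(U)$ over the $N$-subsets $U$ of $\zahl n$. If $\hat V\ind_{A_n}=o_\P(1)$, then $\Var h(\zahl N)\to0$.
\end{enumerate}
\end{corollary}

\section{Proofs of main results}

For real $t$, let $a_0(t),\ldots,a_m(t)$ be the Hoeffding weights of $e^{\ii tT}$ from Lemma~\ref{lem:hoeffding}. They are nonnegative and sum to one. Define
\[
\varphi_{n,t}(z):=\sum_{k=0}^m a_k(t)z^k .
\]
These polynomials are bounded by one on the unit disk, and $0\le\varphi_{n,t}'(\rho)\le1/(1-\rho)$ on $[0,1)$.

For a pool $U$, let $\nu_U$ be the law of $T(S)-T(S')$ given $U$ and the data. Its characteristic function is a squared modulus, hence nonnegative. Let $\lambda_j$ be the average of $\nu_U$ over the pools of size $N_j$. Given the data, $\hat\lambda_j$ is the empirical law of $J$ independent draws from $\lambda_j$. The Dvoretzky--Kiefer--Wolfowitz inequality therefore gives
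\begin{equation}\label{eq:dkw}
\E\,\dK(\hat\lambda_j,\lambda_j)\le2J^{-1/2}.
\end{equation}
By Lemma~\ref{lem:hoeffding}, for fixed $\rho\in(0,1)$ and uniformly in $t$ and $j$,
\begin{equation}\label{eq:pgf}
\E e^{\ii tZ_\rho}=\varphi_{n,t}(\rho)+o(1),\qquad
\E\int e^{\ii tx}\lambda_j(\d x)=\varphi_{n,t}(\rho_j)+o(1),\qquad
|\E e^{\ii tT}|^2=\varphi_{n,t}(0).
\end{equation}

All statements are invariant under multiplying $T$ by a positive constant depending on $n$. The proofs pass through the following property.
\begin{itemize}
\item[$(*)$] After such a rescaling, there is a nonempty open interval in $(0,1)$ on which, for each $\rho$, the sequence $\varphi_{n,1}(\rho)$ stays bounded away from $0$ and $1$, and $\varphi_{n,t}(\rho)-\varphi_{n,1}(\rho)^{t^2}\to0$ for every real $t$.
\end{itemize}

\subsection{Proof of Theorem~\ref{thm:01}}

The first lemma passes from one data set to repeated sampling.

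\begin{lemma}\label{lem:local}
Suppose that Assumption~\ref{asp:inf} holds, $J\to\infty$, and $\liminf_n\P(\hat\Delta\le\kappa_n)>0$ for some $\kappa_n\to0$. Then $(*)$ holds.
\end{lemma}

\begin{proof}
Rescale so that $\varsigma=1$, and fix $\rho$ in the interior of $I$.

\smallskip\noindent{\bf Part I.} We select one pool size. Put $A_n:=\{\hat\Delta\le\kappa_n\}$ and $d_j:=\inf_{\omega>0}\dK(\lambda_j,\cN(0,\omega^2))$. By \eqref{eq:dkw},
\[
J^{-1}\sum_j\E[d_j\ind_{A_n}]\le\zeta_n:=\kappa_n+2J^{-1/2}\to0 .
\]
At most a fraction $\zeta_n^{1/2}$ of the terms exceed $\zeta_n^{1/2}$. So there are indices $j=j_n$ with $\rho_j\to\rho$ and $\E[d_j\ind_{A_n}]\le\zeta_n^{1/2}$. Write $N=N_j$ and $\lambda=\lambda_j$. For large $n$,
\[
n/3\le N\le(1-\varepsilon/3)n,\qquad 1/2\le m/N\le1-\varepsilon/4 .
\]
The events $A_n':=\{d_j\le\zeta_n^{1/4}\}$ depend only on the data, and $\P(A_n')\ge\P(A_n)-\zeta_n^{1/4}$. On $A_n'$, choose measurably a rational $\omega_n>0$ with
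\begin{equation}\label{eq:local}
\dK\big(\lambda,\cN(0,\omega_n^2)\big)\le2\zeta_n^{1/4}.
\end{equation}

For a fixed Lipschitz function $f:\mathbb R\to[0,1]$, define $h_f(U):=\int f\,\d\nu_U$. This is a symmetric function of $N$ observations, and its average over pools is $\int f\,\d\lambda$. Applying the coupling of Lemma~\ref{lem:couple} independently to $S$ and $S'$ gives
\[
\iota_{h_f}\le4\max\{{\rm Lip}(f),1\}\,\iota\to0 .
\]
Thus Corollary~\ref{cor:transfer} applies to $h_f$.

\smallskip\noindent{\bf Part II.} We show that $\omega_n$ has order one:
\begin{equation}\label{eq:scale}
\lim_{K\to\infty}\limsup_n\P\big(A_n',\ \omega_n\notin[1/K,K]\big)=0 .
\end{equation}
If this fails, then along a subsequence there are subevents of $A_n'$, with probability bounded below, on which $\omega_n\to0$ uniformly or $\omega_n\to\infty$ uniformly.

In the first case take $f(x)=\min\{|x|,1\}$. By \eqref{eq:local} and Corollary~\ref{cor:transfer}(i), $\E h_f\to0$. Let $\tilde T$ be $T$ clipped to its closed interquartile interval, which has length one. Each endpoint has probability at least $1/4$ under $\tilde T$, so $\Var\tilde T\ge1/16$. By \eqref{eq:drop},
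\[
\E h_f\ge\E\{\tilde T(S)-\tilde T(S')\}^2\ge2(1-m/N)\Var\tilde T\ge\varepsilon/32,
\]
a contradiction.

In the second case take $f(x)=\min\{(2-|x|)_+,1\}$. Again $\E h_f\to0$. But $T(S)$ falls in the interquartile interval with probability at least $1/2$. Given the data and the pool, $T(S)$ and $T(S')$ are independent with the same law. By Jensen's inequality, both fall in that interval with probability at least $1/4$. So $\E h_f\ge1/4$, a contradiction.

This proves \eqref{eq:scale}. Fix $K$ such that $A_n'':=A_n'\cap\{1/K\le\omega_n\le K\}$ has $\liminf_n\P(A_n'')>0$.

\smallskip\noindent{\bf Part III.} We show that $\nu_U$ is asymptotically non-random. Fix $t$ and let $f(x)=(1+\cos tx)/2$. Take any sequence of data sets in $A_n''$, and any subsequence along which $\omega_n$ converges. With the data fixed and $U$ uniform, $\nu_U$ is a random law with nonnegative characteristic function. Its mean $\lambda$ tends to a nondegenerate centered normal law by \eqref{eq:local}. Lemma~\ref{lem:hardy} shows that the variance of $h_f(U)$ over pools tends to zero. The sequence of data sets was arbitrary, so this holds uniformly on $A_n''$.

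Corollary~\ref{cor:transfer}(ii) now gives $\Var h_f(\zahl N)\to0$. Hence $\int f\,\d\lambda-\E h_f=o_\P(1)$. By \eqref{eq:pgf},
\[
\int\cos(tx)\,\lambda(\d x)=\varphi_{n,t}(\rho)+o_\P(1).
\]
On $A_n''$ the left side is $\exp(-t^2\omega_n^2/2)+o(1)$, uniformly. Use this both for $t$ and for $1$. Since $\P(A_n'')$ is bounded below, there are constants $\omega_n'\in[1/K,K]$ with
\[
\varphi_{n,t}(\rho)=\exp(-t^2\omega_n'^2/2)+o(1),\qquad\varphi_{n,1}(\rho)=\exp(-\omega_n'^2/2)+o(1).
\]
This is $(*)$.
\end{proof}

The second lemma passes from overlapping samples to independent ones.

\begin{lemma}\label{lem:cont}
Suppose that $(*)$ holds, with $T$ so rescaled, and that $J\to\infty$. Every subsequence has a further subsequence along which, for some continuous $g:[0,1)\to(0,\infty)$:
\begin{enumerate}
\item $\varphi_{n,t}\to e^{-t^2g}$ uniformly on compact subsets of $[0,1)$, for every $t$;
\item $T(\zahl m)-\theta\Rightarrow\cN(0,g(0))$;
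\item $\E\hat\Delta\to0$, and $\max_j\P(|\hat g_j-g(\rho_j)|>x)\to0$ for every $x>0$;
\item $\hat\sigma^2=g(0)+o_\P(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
{\bf Part I.} By Montel's theorem, we may assume that $\varphi_{n,1}\to\varphi$ locally uniformly in the open unit disk. The coefficients of $\varphi$ are nonnegative and sum to at most one. By $(*)$, $\varphi$ is neither identically zero nor identically one. Hence $0<\varphi<1$ on $(0,1)$, and $\varphi(0)<1$.

For each $t$, property $(*)$ and Vitali's theorem show that $\varphi_{n,t}$ converges locally uniformly to an analytic function $\varphi_t$. It agrees with $\varphi^{t^2}$ on an interval. Both functions are real analytic on $(0,1)$, so they agree there. If $\varphi$ had a zero of order $k\ge1$ at the origin, then for $t^2=1/(2k)$ we would get $\varphi_t(\rho)\asymp\rho^{1/2}$ as $\rho\downarrow0$. No analytic function behaves so. Thus $\varphi(0)>0$, and (i) holds with $g:=-\log\varphi$.

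\smallskip\noindent{\bf Part II.} Let $T'$ be an independent copy of $T=T(\zahl m)$. By (i) at $\rho=0$ and \eqref{eq:pgf}, $T-T'\Rightarrow\cN(0,2g(0))$. The symmetrization inequality $\P(|T-\theta|>x)\le2\P(|T-T'|>x)$ makes $T-\theta$ tight. By the theorem of \citet{Cramer36}, independent variables with a normal sum are normal. So every limit point of $T-\theta$ is normal, with variance $g(0)$ and median zero. This proves (ii).

\smallskip\noindent{\bf Part III.} Take any indices $j=j_n$ and a subsequence along which $\rho_j\to\rho\in I$. By (i) and \eqref{eq:pgf}, $\E\lambda_j\Rightarrow\cN(0,2g(\rho))$. The characteristic function of $\lambda_j$ is nonnegative. Lemma~\ref{lem:hardy} and \eqref{eq:dkw} then give $\dK(\hat\lambda_j,\cN(0,2g(\rho)))=o_\P(1)$, and hence $\hat g_j=g(\rho)+o_\P(1)$. The indices were arbitrary, so (iii) follows.

\smallskip\noindent{\bf Part IV.} For $t>0$ and $v_k=a_k(t)/t^2$, we have $g_v=(1-\varphi_{n,t})/t^2$. Let $n\to\infty$ and then $t\to0$. By (i), there is a sequence $t_n\to0$ such that
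\begin{equation}\label{eq:v}
v_k:=a_k(t_n)/t_n^2\quad\text{satisfies}\quad g_v\to g\text{ uniformly on }[0,1-\varepsilon/4].
\end{equation}
Put $\Sigma:=\hat\sigma^2+g_v(0)$ and $q:=(g_{\hat v}-g_v)/\Sigma$. The polynomial $q$ is bounded by $2$ on the unit disk and by $1$ on $[0,1]$.

Fix $x>0$, and let $\beta$ be the fraction of indices with $|\hat g_j-g_v(\rho_j)|>x$. By (iii), $\beta=o_\P(1)$. The difference $|\hat g_j-g_{\hat v}(\rho_j)|-|\hat g_j-g_v(\rho_j)|$ is at least $\Sigma|q(\rho_j)|-2\Sigma$ at these indices, and at least $\Sigma|q(\rho_j)|-2x$ at the others. By \eqref{eq:fit}, its sum over $j$ is at most zero. Therefore
\[
J^{-1}\sum_j|q(\rho_j)|\le2x/g_v(0)+2\beta .
\]
As $x$ was arbitrary, the left side is $o_\P(1)$.

For any uniformly bounded sequence of analytic functions along which this average tends to zero, every Montel limit vanishes on $I$, and hence at the origin. It follows that $q(0)=o_\P(1)$. Since $q(0)=\{\hat\sigma^2-g_v(0)\}/\{\hat\sigma^2+g_v(0)\}$, this proves (iv).
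\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:01}]
Clearly (ii) implies (i), and Lemma~\ref{lem:local} shows that (i) implies $(*)$. By Lemma~\ref{lem:cont} and \eqref{eq:pgf}, $(*)$ implies (ii). It also implies (iii), with $a_n(\rho)^2=-2\log\varphi_{n,1}(\rho)$, and the final assertion, with $\sigma_n^2=-\log\varphi_{n,1}(0)$.

It remains to derive $(*)$ from (iii). Fix $\rho_0$ in the interval given by (iii), and rescale so that $a_n(\rho_0)=1$. For $\rho,\rho'\in(0,1)$ and $k\ge1$, we have $1-\rho^k\le(1-\rho'^k)/(1-\rho')$. Hence
\[
1-\varphi_{n,t}(\rho)\le\{1-\varphi_{n,t}(\rho')\}/(1-\rho').
\]
Let $\rho,\rho'$ lie in the interval, and suppose that $a_n(\rho)/a_n(\rho')\to\infty$ along a subsequence. Take $t=1/a_n(\rho)$. By \eqref{eq:pgf}, the left side tends to $1-e^{-1/2}$ and the right side to zero, which is impossible. So each $a_n(\rho)$ is bounded away from zero and infinity. Then $\varphi_{n,t}(\rho)-\exp\{-t^2a_n(\rho)^2/2\}\to0$, which gives $(*)$.
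\end{proof}

\subsection{Proof of Theorem~\ref{thm:cert}}

\begin{proof}
Suppose that the claim fails for some $\varepsilon$ and $\delta$. Then there is a sequence of counterexamples with $\kappa\to0$, $n\to\infty$, $J\to\infty$, and $\iota\to0$. Along it, $\P(\hat\Delta\le\kappa)>\delta$. Theorem~\ref{thm:01}, whose proof holds along any sequence of sample sizes tending to infinity, gives $\dK(F,\cN(0,\hat\sigma^2))=o_\P(1)$. But each counterexample has $\P\{\dK(F,\cN(0,\hat\sigma^2))>\delta\}>\delta$.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:boot}}

\begin{proof}
For (i), it suffices to consider subsequences along which $\P(\hat\Delta\le\kappa_n)$ is bounded below. Along them, Theorem~\ref{thm:01} gives $\{T(\zahl m)-\theta\}/\hat\sigma\Rightarrow\cN(0,1)$. Part (ii) follows from Theorems~\ref{thm:cert} and~\ref{thm:01} and the triangle inequality.

For (iii), along any subsequence as in Lemma~\ref{lem:cont},
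\begin{equation}\label{eq:lin}
\hat\Delta^{\rm lin}=\frac4\varepsilon\int_I\min\Big\{\Big|\frac{g(\rho)}{g(0)}-(1-\rho)\Big|,1\Big\}\d\rho+o_\P(1).
\end{equation}
Suppose that $\liminf_n\P(\hat\Delta^{\rm lin}\le\kappa_n)>0$. Then $(*)$ holds by Lemma~\ref{lem:local}, and \eqref{eq:lin} forces $g(\rho)=(1-\rho)g(0)$ on $I$. With $v$ as in \eqref{eq:v} and $\rho\in I$,
\[
\rho(1-\rho)\sum_{k\ge2}v_k\le\sum_{k\ge2}v_k(\rho-\rho^k)=g_v(\rho)-(1-\rho)g_v(0)\to0 .
\]
For $k\ge1$, the $v_k$ are the Hoeffding weights of $\{e^{\ii t_n(T-\theta)}-1\}/(\ii t_n)$. So this variable is within $o(1)$ in $L^2$ of a sum $\sum_{i\le m}\tilde\psi_n(O_i)$. Its real part is $T-\theta+o_\P(1)$, because $t_n\to0$ and $T-\theta$ is tight. Also, $\varsigma$ has a positive limit by Lemma~\ref{lem:cont}(ii). Every subsequence has a further subsequence of this kind, so $T$ is asymptotically linear and normal.

Conversely, let $T$ be asymptotically linear and normal, with $\varsigma=1$ and limiting variance $\sigma^2>0$. Then $|\E e^{\ii t\psi_n(O_1)}|^{2m}\to e^{-t^2\sigma^2}$, so
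\[
\E e^{\ii tZ_\rho}=|\E e^{\ii t\psi_n(O_1)}|^{2\lceil(1-\rho)m\rceil}+o(1)\to e^{-t^2\sigma^2(1-\rho)}.
\]
Thus $(*)$ holds and $g(\rho)=\sigma^2(1-\rho)$. Now \eqref{eq:lin} gives $\hat\Delta^{\rm lin}=o_\P(1)$.
\end{proof}

\appendix
\section{The remaining proofs}

\subsection{Proofs of results in Section~\ref{sec:transfer}}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
For $\ell\ge n$, let $H_\ell$ be the average of $h$ over the $N$-subsets of $\zahl\ell$. Let $R_\ell$ be the average of $R_h$ over its $(N+1)$-subsets. Let $\mathcal F_\ell$ be generated by the symmetric functions of $O_1,\ldots,O_\ell$ and by $O_{\ell+1},O_{\ell+2},\ldots$. As $\ell$ decreases, $H_\ell$ and $R_\ell$ are martingales, with means $\bar h$ and $\iota_h$. Note that $H_n=H$.

\smallskip\noindent{\bf Part I.} We bound one step. Fix $\ell>n$ and the data. Let $\E_*$ average over a uniform $N$-subset $U$ of $\zahl\ell$, and put $p:=N/\ell$. Given $\mathcal F_\ell$, the variable $H_{\ell-1}$ is distributed as $H^{(i)}:=\E_*[h(U)\mid i\notin U]$ with $i$ uniform on $\zahl\ell$. We have
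\[
H^{(i)}-H_\ell=p\,\big\{\E_*[h(U)\mid i\notin U]-\E_*[h(U)\mid i\in U]\big\}.
\]
Let $W$ be a uniform $(N+1)$-subset containing $i$, and let $j$ be uniform on $W\setminus\{i\}$. The braces equal the mean of $h(W\setminus\{i\})-h(W\setminus\{j\})$. A fraction $(N+1)/\ell$ of all $(N+1)$-subsets contain $i$, so
\begin{equation}\label{eq:jump}
|H_{\ell-1}-H_\ell|\le p\,\frac{\ell}{N+1}\,R_\ell\le R_\ell .
\end{equation}

Next put $y_i:=\ind(i\in U)-p$ and $c_i:=\E_*[h(U)y_i]$, so that $H^{(i)}-H_\ell=-c_i/(1-p)$. The $y_i$ are negatively associated \citep{JP83}. In particular, for nonnegative functions $f_i$ that are all increasing or all decreasing, $\E_*\prod_if_i(y_i)\le\prod_i\E_*f_i(y_i)$. For $a\in\mathbb R^\ell$, separate the positive and negative $a_i$ by the Cauchy--Schwarz inequality and apply Hoeffding's lemma. This gives $\E_*e^{a\cdot y}\le e^{\|a\|^2/4}$.

If $H_\ell>0$, Jensen's inequality under the density $h(U)/H_\ell\le1/H_\ell$ yields
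\[
a\cdot c/H_\ell\le\log(1/H_\ell)+\|a\|^2/4 .
\]
The choice $a=2c/H_\ell$ shows that $\|c\|^2\le H_\ell^2\log(1/H_\ell)$. Hence
\begin{equation}\label{eq:var}
\E[(H_{\ell-1}-H_\ell)^2\mid\mathcal F_\ell]\le b_\ell H_\ell^2\log(1/H_\ell),\qquad b_\ell:=\frac{\ell}{(\ell-N)^2}.
\end{equation}

\smallskip\noindent{\bf Part II.} We show that the martingale stays away from zero. Put $x:=\sqrt{\log(e/\delta)}\ge1$ and $\ell_0:=\lceil xn\rceil$. By \eqref{eq:drop}, $\Var H_{\ell_0}\le\bar h/x$. The inequalities of Chebyshev and Doob give
\begin{equation}\label{eq:two}
\P(H_{\ell_0}<\bar h/2)\le\frac4{\bar hx},\qquad\P\Big(\max_{n\le\ell\le\ell_0}R_\ell>\frac\delta2\Big)\le\frac{2\iota_h}\delta .
\end{equation}

Run $\ell$ down from $\ell_0$. Stop at the first index $\ell_*$ at which $H_\ell\le\delta$, or $R_\ell>\delta/2$, or $\ell=n$. For $\ell>\ell_*$, \eqref{eq:jump} gives $|H_{\ell-1}/H_\ell-1|\le1/2$. Put $\Lambda_\ell:=\log(e/H_\ell)\ge1$. Since $-\log(1+u)\le-u+u^2$ for $|u|\le1/2$, the martingale property and \eqref{eq:var} imply
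\[
\E[\Lambda_{\ell-1}\mid\mathcal F_\ell]\le(1+b_\ell)\Lambda_\ell\quad\text{on }\{\ell>\ell_*\}.
\]
Moreover,
\[
\sum_{\ell=n+1}^{\ell_0}b_\ell\le\log\frac{\ell_0-N}{n-N}+\frac N{n-N}\le\log\frac{2x}\gamma+\frac1\gamma .
\]
On $\{H_{\ell_0}\ge\bar h/2\}$ we have $\Lambda_{\ell_0}\le2/\bar h$. Therefore
\[
\E\big[\Lambda_{\ell_*}\ind(H_{\ell_0}\ge\bar h/2)\big]\le\frac{4xe^{1/\gamma}}{\gamma\bar h}.
\]
If $H_n\le\delta$ and neither event in \eqref{eq:two} occurs, then $H_{\ell_*}\le\delta$, that is, $\Lambda_{\ell_*}\ge x^2$. By Markov's inequality, this has probability at most $4e^{1/\gamma}/(\gamma\bar hx)$. Adding the two bounds in \eqref{eq:two} finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:transfer}]
For (i), every fixed $\delta>0$ has $\P(H\le\delta)\ge\P(A_n)-o(1)$. If $\bar h$ were bounded below along a subsequence, this would contradict Theorem~\ref{thm:transfer} for small $\delta$.

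For (ii), put $N':=\lfloor(N+n)/2\rfloor\le(1-\gamma/2)n$. For a set $V$ of size $N'$, let $h'(V)\in[0,1]$ be the variance of $h$ over the $N$-subsets of $V$. The variances of two $[0,1]$-valued variables differ by at most four times their $L^1$ distance. So Lemma~\ref{lem:couple} gives $\iota_{h'}\le12\iota_h\to0$. By the law of total variance, the average of $h'$ over the $N'$-subsets of $\zahl n$ is at most $\hat V$. Part (i) then gives $\E h'\to0$. Finally, \eqref{eq:drop} gives $\E h'\ge(1-N/N')\Var h(\zahl N)$, and $1-N/N'\ge\gamma/2-o(1)$.
\end{proof}

\subsection{Proofs of Proposition~\ref{prop:rate} and Theorem~\ref{thm:match}}

We use the fact that centered normal laws on $\mathbb R^k$, $k\le4$, with covariances $\Gamma,\Gamma'$ are within bounded Lipschitz distance $C\|\Gamma-\Gamma'\|^{1/2}$.

\begin{proof}[Proof of Proposition~\ref{prop:rate}]
Take $\sigma=1$. Constants depend only on $\varepsilon$, and we may assume that $n$ is large and $\delta$ is small. Let $c(\rho):=\sum_{k\ge1}v_k\rho^k$, with $v_k$ the Hoeffding weights of $T$. For $\rho\le1-\varepsilon/4$ and fixed sets $S,S'$,
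\[
|\Cov(T(S),T(S'))-c(\rho)|\le C\big\{n^{-1}+\big||S\cap S'|/m-\rho\big|\big\}.
\]
If $|S\cap S'|/m\le1-\varepsilon/8$, this follows from Lemma~\ref{lem:hoeffding} and $c'(u)\le1/(1-u)$. Otherwise it is trivial.

Fix $j$ and take two independent draws $Z=T(S_1)-T(S_2)$ and $Z'=T(S_3)-T(S_4)$ at index $j$. The intersection sizes are hypergeometric, with variance at most $n$. Their mean is $m^2/N_j$ within a pair and $m^2/n$ across pairs. Put $\omega^2:=2-2c(m/N_j)\in[\varepsilon/2,2]$. Given the sets, the covariance of $(Z,Z')$ thus differs from $\omega^2I_2$ by a matrix of expected norm at most $Cn^{-1/2}$. So $(Z,Z')$ is within bounded Lipschitz distance $\delta':=C(\delta+n^{-1/4})$ of $\cN(0,\omega^2I_2)$.

Let $f:\mathbb R\to[0,1]$ be $(1/x)$-Lipschitz with $x\le1$, and let $\bar f$ be its mean under $\cN(0,\omega^2)$. Then
\[
\E\Big(\int f\,\d\lambda_j-\bar f\Big)^2=\E\{f(Z)-\bar f\}\{f(Z')-\bar f\}\le C\delta'/x .
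\]
At $\lceil1/x\rceil$ equally spaced quantile levels of $\cN(0,\omega^2)$, bracket the indicator of the half-line between two linear ramps of width $x$. Summing the last bound over these ramps gives
\[
\E\,\dK(\lambda_j,\cN(0,\omega^2))\le C(x+\sqrt{\delta'}/x).
\]
Take $x=\delta'^{1/4}$ and apply \eqref{eq:dkw}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:match}]
Put $u_i:=Y_i-\mu_{D_i}(X_i)$ and $s_i^2:=\Var(Y_i\mid X_i,D_i)$. Let $\mathcal G$ be generated by all $(X_i,D_i,\xi_i)$. In any fixed set of $m$ or $m+1$ units, the treated fraction is within $\eta/2$ of its mean, except with exponentially small probability. Since the weights and regression functions are polynomially bounded, the exceptional event does not affect the estimates below, and we omit it.

\smallskip\noindent{\bf Part I.} We bound the weights by the cone argument of \citet{Stone77}. Partition $\mathbb R^d\setminus\{0\}$ into finitely many cones, within each of which all angles are below $\pi/3$. Fix $i\in S$. Classify the other units $j$ by the cone containing $X_j-X_i$, or by the sign of $\xi_j-\xi_i$ if $X_j=X_i$. Order each class by $(\|X_j-X_i\|,|\xi_j-\xi_i|)$.

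If $l$ precedes $j$ in a class, then $j$ is closer to $l$ than to $i$. So the units of a class that use $i$ as a match all precede the $M$-th unit of that class with treatment $D_i$. Given all covariates, all $\xi_j$, and $D_i$, their number is stochastically dominated by a sum of $M$ geometric variables with parameter $\eta$. Hence, for every $p\ge1$ and $b>0$,
\begin{equation}\label{eq:w}
\|w_i(S)\|_{L^p}\le C_p,\qquad\|w_{\max}(S)\|_{L^p}\le C_{p,b}\,n^b,\qquad w_{\max}(S):=\max_iw_i(S).
\end{equation}
The second bound follows from the first with a large exponent.

Deleting $i$ removes its own weight and its $M$ matches, and redirects $K_M(i)$ matches. Thus
\begin{equation}\label{eq:del}
\sum_j|w_j(S)-w_j(S\setminus\{i\})|\le2w_i(S).
\end{equation}

\smallskip\noindent{\bf Part II.} We prove (i). Given $\mathcal G$, $m\hat\tau_M(\zahl m)$ is a sum of independent variables with total variance at least $m/L$. The sum of their centered third absolute moments has mean $O(n)$ by \eqref{eq:w}. By the Berry--Esseen theorem, $\hat\tau_M$ falls in a given interval of length $x$ with probability at most $C(x\sqrt n+n^{-1/2})$. Hence $\varsigma\ge c\,n^{-1/2}$ for large $n$.

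For $W=\zahl{m+1}$, \eqref{eq:del} gives $R_T(W)\le4w_{\max}(W)\max_{i\in W}|Y_i|/m$. Since $\|\max_{i\in W}|Y_i|\|_{L^3}=O(n^{1/3})$, H\"older's inequality and \eqref{eq:w} with $b=1/12$ give $\iota=O(n^{-1/12})$.

\smallskip\noindent{\bf Part III.} We prove (ii). The bound $\varsigma\ge c\,n^{-1/2}$ follows as in Part II. Compare the optimal matchings of $W$ and $W\setminus\{i\}$. Their symmetric difference consists of alternating paths and cycles. Exchanging the two matchings on a component that avoids $i$ keeps both feasible and preserves the sum of their costs. This would contradict uniqueness. So the symmetric difference is empty or is one path ending at $i$.

The two sets of matched units therefore differ by at most two units. The number of pairs has order $n$ and changes by at most one. Thus $R_T(W)\le C\max_{i\in W}|Y_i|/n$, and $\iota=O(n^{-1/6})$.

\smallskip\noindent{\bf Part IV.} We prove (iii). With $t_i:=\mu_1(X_i)-\mu_0(X_i)-\tau$, the decomposition of \citet{AI06} reads
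\begin{equation}\label{eq:AI}
m\{\hat\tau_M(S)-\tau\}=\sum_{i\in S}t_i+\sum_{i\in S}(2D_i-1)w_i(S)u_i+mB_M(S).
\end{equation}
The first two sums are centered and uncorrelated, and their total variance has order $n$.

We first bound the variance of the last term. Let $r_j\le2L$ be the distance from $X_j$ to its $(M+1)$-th nearest unit of the other group in $S$. Deleting $i$ changes $|S|B_M(S)$ by at most
\[
Lr_i+\frac{2L}M\sum_{j:\,i\in\cJ_M(j)}r_j .
\]
By the Cauchy--Schwarz inequality, the squares of these bounds sum over $i$ to at most $Cw_{\max}(S)\sum_jr_j^2$.

For $x\le1$, partition the support of $X$ into $O(x^{-d})$ cells of diameter at most $x$. If $X_j$ lies in a cell of probability $\pi$, the number of units of the other group in that cell dominates a ${\rm Bin}(m-1,\eta\pi)$ variable. Since $\E\{1+{\rm Bin}(m-1,\eta\pi)\}^{-1}\le1/(m\eta\pi)$, this number is at most $M$ with probability at most $(M+1)/(m\eta\pi)$. Summing over cells gives $\P(r_j>x)\le Cx^{-d}n^{-\eta}$.

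Take $x=n^{-b}$ with $b:=\eta/(d+4)$. Then $\E r_j^4\le Cn^{-4b}$. The Efron--Stein inequality and \eqref{eq:w} yield
\begin{equation}\label{eq:bias}
\Var\{mB_M(S)\}\le Cn\cdot n^{b}\cdot n^{-2b}=Cn^{1-b}.
\end{equation}

Now fix $S_1,\ldots,S_4$. Let $V\in\mathbb R^4$ collect the total of the first two sums in \eqref{eq:AI} for these sets, divided by $\sqrt n$. Given $\mathcal G$, the second sums have covariances $Q_{aa'}:=\sum_iw_i(S_a)w_i(S_{a'})s_i^2$. By \eqref{eq:del}, deleting one unit from both sets changes $Q_{aa'}$ by at most $C\max_aw_{\max}(S_a)^2$. The Efron--Stein inequality and \eqref{eq:w} give $\Var Q_{aa'}=O(n^{3/2})$.

Let $f:\mathbb R^4\to\mathbb R$ have partial derivatives of order at most three bounded by one. We make three replacements in $\E f(V)$.
\begin{enumerate}
\item Given $\mathcal G$, replace each $u_i$ by an independent $\cN(0,s_i^2)$ variable. By Lindeberg's method and \eqref{eq:w}, this costs $O(n^{-1/2})$.
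\item Replace the conditional covariance $Q/n$ of the resulting normal vector by $\E Q/n$. By Gaussian interpolation, this costs $O(n^{-1/4})$.
\item The normal vector is now independent of $\mathcal G$. Replace the bounded variables $t_i$ by normal ones, at cost $O(n^{-1/2})$.
\end{enumerate}
The result is the centered normal vector with the covariance of $V$. Smoothing a Lipschitz function at scale $n^{-1/12}$ converts this into a bounded Lipschitz error of $O(n^{-1/12})$.

By \eqref{eq:bias}, adding the centered bias terms changes both the vector, in $L^2$, and its covariance by $O(n^{-b/2})$. So Proposition~\ref{prop:rate} applies with $\delta=O(n^{-c})$ for some $c>0$, and Markov's inequality gives $\P(\hat\Delta\le1/\log n)\to1$. We have also shown that $\hat\tau_M-\E\hat\tau_M$ and $\hat\tau_M-B_M-\tau$, each divided by $\sigma:=(\Var\hat\tau_M)^{1/2}$, tend in law to $\cN(0,1)$. Theorem~\ref{thm:01} then gives $\hat\sigma/\sigma=1+o_\P(1)$, and (iii) follows.
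\end{proof}

\subsection{Auxiliary lemmas}

\begin{lemma}[Hoeffding weights]\label{lem:hoeffding}
Let $G$ be a complex, square integrable, symmetric function of $\ell$ observations. Let $\bar G_N$ be its average over the $\ell$-subsets of $\zahl N$. There are weights $v_0=|\E G|^2$ and $v_1,\ldots,v_\ell\ge0$, with $\sum_{k\ge1}v_k=\Var G$, such that
\[
\E\big[G(S)\overline{G(S')}\big]=\sum_{k=0}^\ell v_k\frac{\binom{|S\cap S'|}k}{\binom\ell k},\qquad\E|\bar G_N|^2=\sum_{k=0}^\ell v_k\frac{\binom\ell k}{\binom Nk}.
\]
In particular,
\begin{equation}\label{eq:drop}
\Var\bar G_N\le(\ell/N)\Var G .
\end{equation}
Moreover, for all integers $1\le s\le\ell$ and $0\le k\le\ell$,
\[
0\le(1-s/\ell)^k-\binom{\ell-s}k\Big/\binom\ell k\le4/s .
\]
\end{lemma}

\begin{proof}
The two identities are the covariance formulas of \citet{Hoeffding48}, with $v_k$ the squared norm of the order-$k$ part of the orthogonal decomposition of $G$.

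For the last claim put $\rho=1-s/\ell$. The ratio equals $\prod_{i<k}\{1-s/(\ell-i)\}_+\le\rho^k$. If $k>\ell/2$, then $\rho^k\le e^{-s/2}\le2/s$. If $1\le k\le\ell/2$, each factor is within $2sk/\ell^2$ of $\rho$, so the difference is at most $2sk^2\rho^{k-1}/\ell^2$. Now use $k^2\rho^{k-1}\le2\sum_{j\le k}j\rho^{j-1}\le2\ell^2/s^2$.
\end{proof}

\begin{lemma}[Coupling of subsamples]\label{lem:couple}
Let $h$ be a real symmetric function of $N$ observations. Let $W$ have size $N'+1>N$, and let $i\ne j$ lie in $W$. Uniform $N$-subsets $S$ of $W\setminus\{i\}$ and $\tilde S$ of $W\setminus\{j\}$ can be coupled so that, with the data fixed,
\[
\E_*\min\{|h(S)-h(\tilde S)|,1\}\le\frac{N'+1}{N+1}\binom{N'+1}{N+1}^{-1}\sum_{V\subset W,\,|V|=N+1}\min\{R_h(V),1\}.
\]
\end{lemma}

\begin{proof}
Let $\tilde S$ be the image of $S$ under the transposition of $i$ and $j$. The sets differ only if $j\in S$, which has probability $N/N'$. In that case $V=S\cup\{i\}$ is uniform among the $(N+1)$-subsets containing $i$ and $j$, and $|h(S)-h(\tilde S)|\le R_h(V)$. These subsets make up a fraction $(N+1)N/\{(N'+1)N'\}$ of all $(N+1)$-subsets of $W$.
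\end{proof}

The last lemma is a limiting form of a known fact: the normal density is extremal among nonnegative functions with nonnegative Fourier transform \citep[Section 4.2]{JMR09}. It rests on the theorem of \citet{Hardy33}. That theorem says that if $|p(x)|\le Ce^{-x^2/(2\omega^2)}$ and $|\int e^{\ii tx}p(x)\,\d x|\le Ce^{-\omega^2t^2/2}$, then $p$ is almost everywhere a multiple of $e^{-x^2/(2\omega^2)}$.

\begin{lemma}[Normal averages]\label{lem:hardy}
Let $\nu_n$ be random probability measures on $\mathbb R$ with nonnegative characteristic functions. Suppose that $\E\nu_n\Rightarrow\nu:=\cN(0,\omega^2)$ with $\omega>0$. Then $\int f\,\d\nu_n\to\int f\,\d\nu$ in probability for every bounded continuous $f$, and $\dK(\nu_n,\nu)\to0$ in probability.
\end{lemma}

\begin{proof}
Suppose that the first claim fails. After changing the sign of $f$ if needed, there is $b>0$ such that the events $E_n:=\{\int f\,\d\nu_n\ge\int f\,\d\nu+b\}$ have probability at least $b$ along a subsequence. The laws $\pi_n:=\E[\nu_n\mid E_n]$ satisfy $\pi_n\le\E\nu_n/b$, so they are tight. By nonnegativity, the same inequality holds between their characteristic functions.

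Any limit point $\pi$ therefore satisfies $\pi\le\nu/b$ and $0\le\int e^{\ii tx}\pi(\d x)\le e^{-\omega^2t^2/2}/b$. Hardy's theorem gives $\pi=\nu$. This contradicts $\int f\,\d\pi\ge\int f\,\d\nu+b$. The second claim follows from the first, because $\nu$ has a continuous distribution function.
\end{proof}

\end{document}
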